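\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\Cbb}{{\mathbb C}}
\newcommand{\Qbb}{{\mathbb Q}}
\newcommand{\Pbb}{{\mathbb P}}
\newcommand{\Tbb}{{\mathbb T}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\Xt}{{\widetilde X}}
\newcommand{\Rb}{{\overline R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
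\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}

\begin{document}

\title{The action sheaf of spherical varieties with colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The action sheaf $S_X$ of a spherical variety $X$ consists of the vector fields that preserve the boundary. B.~Pasquier and N.~Perrin showed that it has no higher cohomology when $X$ is quasi-regular. We single out certain colors, called mobile, and obtain the same vanishing for every complete spherical variety, smooth or not, in which no mobile color contains an orbit.

In rank other than two, this condition is also necessary for the vanishing to hold on all smooth complete embeddings dominating $X$. We find the exact condition in rank two as well. In particular the vanishing does not extend to all smooth projective spherical varieties: it fails for a threefold and for a Fano sixfold.
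\end{abstract}

\tableofcontents

\section*{Introduction}

Let $G$ be a connected reductive group over $\Cbb$ with Borel subgroup $B$, and let $X$ be a spherical variety, that is, a normal $G$-variety with a dense $B$-orbit. Write $\Omega$ for the open $G$-orbit and $\partial X=X\setminus\Omega$ for the boundary, with its reduced structure. The action sheaf $S_X$ is the sheaf of derivations of $\cO_X$ preserving the ideal of $\partial X$. The group $H^1(X,S_X)$ classifies the locally trivial first order deformations of the pair $(X,\partial X)$.

The $B$-stable prime divisors of $\Omega$ are called colors, and those whose closure in $X$ contains a $G$-orbit are the \emph{colors of $X$}. A smooth $X$ having no color is called regular. A smooth projective $X$ of rank $n$ is called quasi-regular if the components of $\partial X$ are smooth of rank $n-1$ and every orbit closure is an intersection of such components. The following result is due to F.~Bien, M.~Brion \cite{BB96} and F.~Knop \cite[Theorem 4.1]{Kn94} in the regular case, and to B.~Pasquier and N.~Perrin \cite[Theorem 0.4]{PP10} in general.

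\begin{teo}\label{known}
If $X$ is projective and regular, or more generally quasi-regular, then $H^i(X,S_X)=0$ for all $i>0$.
\end{teo}

This theorem underlies the study of deformations of smooth horospherical varieties in \cite{PP10} and \cite{PV25}. We know of no later extension to other spherical varieties. It is natural to ask whether it holds for all smooth projective spherical varieties, and what happens for singular ones. The answers depend on the following notion (see Subsection \ref{colors} for the notation).

\begin{defi}
A spherical root $\sigma$ of $\Omega$ is \emph{multicolored} if the simple roots in its support move, altogether, at least two colors. A color $D$ is \emph{mobile} if $\la\rho(D),\sigma\ra>0$ for some multicolored spherical root $\sigma$.
\end{defi}

There are five types of multicolored roots, listed in Subsection \ref{colors}. Our main result needs neither smoothness nor projectivity.

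\begin{teo}\label{main}
Let $X$ be a complete spherical variety such that no color of $X$ is mobile. Then $H^i(X,S_X)=0$ for all $i>0$. The same holds for $S_X\otimes\cL$, where $\cL$ is any globally generated line bundle.
\end{teo}

The hypothesis holds for quasi-regular varieties. It also holds for all complete horospherical varieties, all complete spherical varieties of rank one, all normal equivariant compactifications of reductive groups, and all complete embeddings of symmetric spaces $G/H$ with $G$ and $H$ semisimple (Lemma \ref{examples}).

Theorem \ref{main} has a converse. By a \emph{model} of $X$ we mean a complete spherical $G$-variety $X'$ with an equivariant birational morphism $X'\to X$.

\begin{teo}\label{converse}
For a complete spherical variety $X$ of rank $n\neq2$, the following conditions are equivalent:
\begin{itemize}
\item[\rm (i)] no color of $X$ is mobile;
\item[\rm (ii)] $H^i(X',S_{X'})=0$ for all $i>0$ and all models $X'$ of $X$;
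\item[\rm (iii)] $H^i(X',S_{X'})=0$ for all $i>0$ and all smooth models $X'$ that are projective over $X$.
\end{itemize}
\end{teo}

In rank two, (ii) and (iii) remain equivalent but are strictly weaker than (i). Theorem \ref{exact} characterises them combinatorially.

\begin{cor}\label{homogeneous}
Let $\Omega$ be a spherical homogeneous space of rank at least three. The action sheaf has no higher cohomology on every smooth projective embedding of $\Omega$ if and only if $\Omega$ has no multicolored spherical root. In that case the same holds on every complete embedding.
\end{cor}

Finally, we give explicit examples where the vanishing fails.

\begin{teo}\label{counter}
{\rm (i)} Let $\cM$ be any line bundle on a projective regular variety $W$. There is a smooth projective spherical variety $X$ of dimension $\dim W+3$, whose boundary is a simple normal crossing divisor, such that
$$H^i(X,S_X)\simeq H^{i-1}(W,\cM)\quad\text{for all } i>0.$$

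{\rm (ii)} The Fano sixfold $X=\Pbb(T_{\Pbb^3}(-2)\oplus\cO_{\Pbb^3})$ is spherical under $\Sp_4\times\Cbb^*$, its boundary is a simple normal crossing divisor, and $H^1(X,S_X)=\Cbb$.
\end{teo}

Taking a point for $W$ gives a threefold with $H^1(X,S_X)=\Cbb$. We do not compute $H^i(X,S_X)$ for every single variety with a mobile color. By (i), that problem contains the cohomology of all line bundles on all projective regular varieties.

As in \cite{PP10}, we compare $S_X$ with the direct image of the action sheaf of a regular model. There the model is reached by blowing up smooth boundary components, which is not possible in general. We use an arbitrary regular model instead. The direct image is shown to be acyclic by Knop's moment map method \cite{Kn94}. A vector field outside this direct image is then studied through its leading term on the horospherical contraction of V.~Popov \cite{Po86}. The weights that appear are analogues of the roots of M.~Demazure \cite{De70}; see \cite{AA22} for a related use of such roots on affine spherical varieties.

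\section{Vanishing for the action sheaf}

This section is devoted to Theorem \ref{main}. After fixing notation, we construct an acyclic subsheaf of $S_X$ and show that it can differ from $S_X$ only along orbits lying in a mobile color.

\subsection{Colors and spherical roots}\label{colors}

We use the Luna--Vust theory as presented in \cite{Kn91}; general references are \cite{Pe14} and \cite{Ti11}. Fix a maximal torus in $B$ and let $\Pi$ be the set of simple roots. Let $M$ be the lattice of weights of $B$-eigenvectors in $\Cbb(\Omega)$, let $n$ be its rank and $N$ its dual. Each color $D$ defines an element $\rho(D)$ of $N$. The $G$-invariant valuations of $\Cbb(\Omega)$ form a cone with non-empty interior
$$\cV=\{v\in N_\Qbb\mid \la v,\sigma\ra\leq0\text{ for all }\sigma\in\Sigma\},$$
where $\Sigma\subset M$ is the set of spherical roots, taken primitive in $M$. A spherical root is a non-negative combination of simple roots, and those that occur form its support.

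For $\alpha\in\Pi$, let $\cD(\alpha)$ be the set of colors moved by $\alpha$, that is, not stable under the corresponding minimal parabolic subgroup. Let $\Pi^p$ be the set of simple roots that move no color. We need the following facts, see \cite[Sections 1 and 2]{Lu01} and \cite[Section 30]{Ti11}.

\begin{itemize}
\item[(C1)] If $\alpha\in\Pi^p$, then $\alpha^\vee|_M=0$. Any other simple root $\alpha$ has one of three types.
\begin{itemize}
\item[$a$:] $\alpha\in\Sigma$. Then $\cD(\alpha)$ has two elements $D^\pm$, and $\rho(D^+)+\rho(D^-)=\alpha^\vee|_M$.
\item[$2a$:] $2\alpha\in\Sigma$. Then $\cD(\alpha)=\{D\}$ and $\rho(D)=\frac12\alpha^\vee|_M$.
\item[$b$:] Neither holds. Then $\cD(\alpha)=\{D\}$ and $\rho(D)=\alpha^\vee|_M$.
\end{itemize}
All simple roots moving a given color have the same type, called the type of that color.
\item[(C2)] If $D$ has type $a$ and $\sigma\in\Sigma$, then $\la\rho(D),\sigma\ra\leq1$, with equality if and only if $\sigma$ is a simple root moving $D$.
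\end{itemize}

The possible spherical roots, and the position of $\Pi^p$ in their support, are known from the classification in rank one (\cite{Ak83}, \cite[Table 1]{Wa96}, \cite[Section 30]{Ti11}). With Bourbaki's numbering of the support, the multicolored ones are as follows.
\begin{center}
\begin{tabular}{|l|l|c|c|}
\hline
support & $\sigma$ & $\gamma$ & $\alpha$\\
\hline\hline
$A_1$ & $\alpha_1$ & & $\alpha_1$\\
$A_r$, $r\geq2$ & $\alpha_1+\dots+\alpha_r$ & $\alpha_1$ & $\alpha_r$\\
$B_r$, $r\geq2$ & $\alpha_1+\dots+\alpha_r$ & $\alpha_1$ & $\alpha_r$\\
$C_r$, $r\geq3$ & $\alpha_1+2\alpha_2+\dots+2\alpha_{r-1}+\alpha_r$ & $\alpha_2$ & $\alpha_1$\\
$G_2$ & $\alpha_1+\alpha_2$ & $\alpha_2$ & $\alpha_1$\\
\hline
\end{tabular}
\end{center}
The last two columns give the roots of the support that are not in $\Pi^p$. In the last four rows $\la\gamma^\vee,\sigma\ra=1$. No other simple root pairs positively with $\sigma$, except in type $A_r$, where $\gamma$ and $\alpha$ may be exchanged.

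The support of any other spherical root moves exactly one color. Up to a factor $2$ or $\frac12$, these roots are:
\begin{itemize}
\item $2\alpha_1$ in type $A_1$, and $\alpha_1+\alpha_1'$ in type $A_1\times A_1$;
\item the roots of types $B_r$ and $C_r$ in the table, but with $\alpha\in\Pi^p$;
\item $2\alpha_1+\dots+2\alpha_{r-2}+\alpha_{r-1}+\alpha_r$ in type $D_r$, $r\geq3$;
\item $\alpha_1+2\alpha_2+3\alpha_3$ in type $B_3$, $\alpha_1+2\alpha_2+3\alpha_3+2\alpha_4$ in type $F_4$, and $2\alpha_1+\alpha_2$ in type $G_2$.
\end{itemize}

For a set of colors $\cF$, put $\Pi_\cF=\{\alpha\in\Pi\mid\cD(\alpha)\subset\cF\}$. Let $P_\cF\supset B$ be the parabolic subgroup whose standard Levi subgroup $L_\cF$ has simple roots $\Pi_\cF$. When $\cF=\{D\}$ we write $\Pi_D$, $P_D$, $L_D$, and we let $w_D$ be the longest element of the Weyl group of $L_D$. By (C1), every element of $M$ orthogonal to $\rho(D)$ is a character of $L_D$.

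\begin{lem}\label{mobile}
Let $D$ be a color and $\sigma$ a multicolored root with $\la\rho(D),\sigma\ra>0$. Then $\la\rho(D),\sigma\ra=1$, the weight $w_D\sigma$ is a simple root, and all symmetric powers of the simple $L_D$-module of highest weight $\sigma$ are simple.
\end{lem}

\begin{proof}
If $D$ has type $a$, then $\Pi_D=\Pi^p$, so $\sigma$ is a character of $L_D$, and we conclude by (C2).

Otherwise, let $\gamma$ be a simple root moving $D$. Then $\cD(\gamma)=\{D\}$ and $\la\gamma^\vee,\sigma\ra>0$. Since $\gamma\notin\Sigma$, we are in one of the last four rows of the table, with $\gamma$ as indicated there. As $\la\gamma^\vee,\sigma\ra=1$ and $\rho(D)\in N$, the color $D$ has type $b$ and $\la\rho(D),\sigma\ra=1$. The only other simple root that could move $D$ is $\alpha$ in type $A_r$, but then $\sigma$ would not be multicolored. So $\Pi_D=\Pi^p\cup\{\gamma\}$.

A root of $\Pi^p$ outside the support of $\sigma$ is orthogonal to $\sigma$, hence to the whole support. The connected component of $\gamma$ in $\Pi_D$ is therefore the support with $\alpha$ removed. It has type $A_{r-1}$, $A_{r-1}$, $C_{r-1}$ or $A_1$ respectively, with $\gamma$ as first vertex. Thus $\sigma$ is the highest weight of the standard module of a special linear or symplectic group. Its symmetric powers are simple, and in each row its lowest weight is $\alpha$.
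\end{proof}

We shall use the local structure theorem in the following form (\cite{BLV86}, see also \cite{Pe14}).

\begin{teo}[Brion--Luna--Vust]\label{local}
Let $Y$ be an orbit of a spherical variety $X$, with colored cone $(\cC,\cF)$. Put $P=P_\cF$ and $L=L_\cF$, and let $P^u$ be the unipotent radical of $P$. The complement $X_Y$ of the $B$-stable prime divisors not containing $Y$ is an affine $P$-stable open set meeting $Y$. It contains a closed $L$-stable subvariety $V$ such that $P^u\times V\to X_Y$ is an isomorphism. Moreover
$$R:=\Cbb[V]=\Cbb[X_Y]^{P^u}=\bigoplus_{\lambda\in\cC^\vee\cap M}R_\lambda,$$
where $R_\lambda$ is a simple $L$-module of highest weight $\lambda$. If $Y$ is complete, then $\dim\cC=n$ and $Y\cap V$ is a single point, whose stabiliser is the opposite parabolic subgroup $P^-$.
\end{teo}

\subsection{Direct image from a regular model}

On a projective regular variety the boundary is a simple normal crossing divisor, and the action sheaf is locally free and generated by the Lie algebra $\g$ of $G$ \cite{BB96}. To control higher direct images we need to twist by a line bundle. The next lemma is Knop's when $\cL$ is trivial, and is in \cite{BB96} under further assumptions. We follow Knop's method, using the logarithmic form of Koll\'ar's torsion-freeness theorem, due to F.~Ambro and O.~Fujino \cite[Theorem 6.3]{Fu11}:

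\begin{quote}
Let $\Delta$ be a reduced simple normal crossing divisor on a smooth variety $\Tbb$, let $\Phi$ be a projective morphism from $\Tbb$, and let $\cM$ be a line bundle such that $\cM(-K_\Tbb-\Delta)$ is $\Phi$-semiample. Then the support of any non-zero local section of $R^i\Phi_*\cM$ contains the image of a stratum.
\end{quote}
Here the strata are $\Tbb$ and the irreducible components of intersections of components of $\Delta$.

\begin{lem}\label{twist}
If $\cL$ is a globally generated line bundle on a projective regular variety $\Xt$, then $H^i(\Xt,S_\Xt\otimes\cL)=0$ for $i>0$.
\end{lem}

\begin{proof}
Consider the vector bundle $p:\Tbb=\Spec\Sym S_\Xt\to\Xt$. It is closed in $\Xt\times\g^*$, so the moment map $\Phi:\Tbb\to\g^*$ is projective. Put $\Delta=p^{-1}(\partial\Xt)$. Since $\det S_\Xt=\cO(-K_\Xt-\partial\Xt)$, we have $K_\Tbb+\Delta\sim0$.

Let $P=P_\emptyset$ and let $\mathfrak s$ be the common kernel, in the Lie algebra of $P^-$, of the characters in $M$. Knop proved that $\Phi(\Tbb)=G\cdot\mathfrak s^\perp$ \cite[Satz 5.4]{Kn90}, and that the connected components of the general fibres of $\Phi$ are toric varieties (\cite[p.~265]{Kn94}, see also the introduction of \cite{Br09}).

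Let $Y$ be a closed orbit and $y\in Y$ the point fixed by $P^-$. The group $P^-$ acts on the normal lines to the $n$ boundary divisors through $y$ by characters forming a basis of $M$. Hence the fibre of $S_\Xt$ at $y$ is $\g/\mathfrak s$, and $\Phi(p^{-1}(Y))=\Phi(\Tbb)$. Every stratum contains some $p^{-1}(Y)$, so every stratum maps onto $\Phi(\Tbb)$.

Let $i>0$. A globally generated line bundle on a complete toric variety has no higher cohomology. So $R^i\Phi_*p^*\cL$ vanishes on a dense open subset of $\Phi(\Tbb)$, and hence everywhere by the theorem just quoted. As $\g^*$ is affine, we get
$$0=H^i(\Tbb,p^*\cL)=\bigoplus_{k\geq0}H^i(\Xt,\Sym^kS_\Xt\otimes\cL).$$
The summand $k=1$ gives the lemma.
\end{proof}

Let $X$ be a complete spherical variety. By the equivariant Chow lemma \cite{Su74} and toroidal resolution \cite[Section 3.3]{Pe14}, it has a model $\pi:\Xt\to X$ with $\Xt$ projective and regular. We fix one and put
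$$A_X=\pi_*S_\Xt.$$
This is a $G$-linearised coherent sheaf of derivations of $\pi_*\cO_\Xt=\cO_X$. It preserves $\pi_*\cO_\Xt(-\partial\Xt)$, which is the ideal of $\partial X$. Thus $A_X\subset S_X$.

\begin{prop}\label{acyclic}
For $i>0$ we have $R^i\pi_*S_\Xt=0$, and $H^i(X,A_X\otimes\cL)=0$ for every globally generated line bundle $\cL$ on $X$.
\end{prop}

\begin{proof}
Assume first that $X$ is projective. For a sufficiently ample line bundle $\mathcal H$, the sheaf $R^i\pi_*S_\Xt\otimes\mathcal H$ is globally generated and its space of sections is $H^i(\Xt,S_\Xt\otimes\pi^*\mathcal H)$. This space is zero by Lemma \ref{twist}, so $R^i\pi_*S_\Xt=0$.

In general, $X$ is covered by simple embeddings, and such an embedding $X_1$ is open in a projective spherical variety $\overline X_1$ \cite{Su74}. Choose a projective regular $\widehat X$ dominating both $\Xt$ and $\overline X_1$, and let $h:\widehat X\to\Xt$ be the first morphism. The locally free sheaves $S_{\widehat X}$ and $h^*S_\Xt$ are equal, since both are the sheaf of rational vector fields generated by $\g$. Hence $Rh_*S_{\widehat X}=S_\Xt$. The morphisms from $\widehat X$ to $X$ and to $\overline X_1$ coincide over $X_1$, so $R^i\pi_*S_\Xt$ vanishes on $X_1$ by the projective case.

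It follows that $H^i(X,A_X\otimes\cL)=H^i(\Xt,S_\Xt\otimes\pi^*\cL)$, and we apply Lemma \ref{twist} again.
\end{proof}

\subsection{Vector fields that do not lift}\label{lift}

Fix an orbit $Y$ of $X$ and keep the notation of Theorem \ref{local}. A derivation $\xi$ of $R$ defines a vector field $1\otimes\xi$ on $X_Y=P^u\times V$. Let $S(V)$, resp.\ $A(V)$, be the set of $\xi$ for which this field is a section of $S_X$, resp.\ $A_X$. These are rational $L$-modules. We also have $\pi^{-1}(X_Y)=P^u\times\pi^{-1}(V)$, and both product decompositions respect the boundaries. Therefore
\begin{equation}\label{product}
H^0(X_Y,S_X/A_X)=\Cbb[P^u]\otimes\bigl(S(V)/A(V)\bigr).
\end{equation}

Let $v\in\cV$. Its restriction to $R$ is $L$-invariant and $R$ is multiplicity free, so for $f_\lambda\in R_\lambda$ we have
\begin{equation}\label{valuation}
v\Bigl(\sum f_\lambda\Bigr)=\min\{\la v,\lambda\ra\mid f_\lambda\neq0\}.
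\end{equation}
Say that a derivation $\xi$ of $R$ is \emph{$v$-integral} if $v(\xi f)\geq v(f)$ for all $f\in R$. The inequality then holds on the fraction field, because $\xi f/f$ is additive on products. When $v$ is the valuation of a prime divisor in a normal birational model of $V$, integrality means that $\xi$ is regular and tangent to this divisor at its generic point.

For non-zero $f\in R_\lambda$ and $g\in R_{\lambda'}$, let $f*g$ be the component of $fg$ in $R_{\lambda+\lambda'}$. By \eqref{valuation}, any other component of $fg$ lies in some $R_{\lambda''}$ with $\lambda''-\lambda-\lambda'$ non-negative on $\cV$, hence positive on the interior of $\cV$. It follows that $f*g\neq0$. So $\Rb=(R,*)$ is an $M$-graded integral $L$-algebra, the horospherical contraction of $R$.

For $\mu\in M$, let $\xi_\mu$ be the component of $\xi$ that sends each $R_\lambda$ to $R_{\lambda+\mu}$. The map $\xi\mapsto\xi_\mu$ is $L$-equivariant. Put $\Lambda(\xi)=\{\mu\mid\xi_\mu\neq0\}$.

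\begin{lem}\label{leading}
Let $\xi$ be a derivation of $R$ and let $v\in\cV$.

{\rm (i)} The set $\Lambda(\xi)$ is finite, and $\xi$ is $v$-integral if and only if $v$ is non-negative on $\Lambda(\xi)$.

{\rm (ii)} If $\xi$ is not $v$-integral, there is $\mu\in\Lambda(\xi)$ such that $\la v,\mu\ra<0$ and $\xi_\mu$ is a derivation of $\Rb$.
\end{lem}

\begin{proof}
(i) The derivation $\xi$ lies in a finite dimensional $L$-module $\Xi$. The highest weights of $\Xi\otimes R_\lambda$ differ from $\lambda$ by weights of $\Xi$, so $\Lambda(\xi)$ is finite. The second assertion follows from \eqref{valuation}.

(ii) Choose $v'$ in the interior of $\cV$, injective on $\Lambda(\xi)$, and let $\mu$ be the point of $\Lambda(\xi)$ where $v'$ is minimal. If $v'$ is close enough to $v$, then $\la v,\mu\ra<0$. For $f\in R_\lambda$ and $g\in R_{\lambda'}$, take components in $R_{\lambda+\lambda'+\mu}$ in the identity $\xi(fg)=\xi(f)g+f\xi(g)$. By the minimality of $\la v',\mu\ra$, we get $\xi_\mu(f*g)=\xi_\mu(f)*g+f*\xi_\mu(g)$.
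\end{proof}

\begin{prop}\label{key}
Let $\nu$ be the highest weight of a simple $L$-submodule of $S(V)/A(V)$. Then there are a mobile color $D\in\cF$ and a weight $\mu\in M$ such that:
\begin{itemize}
\item[\rm (a)] $\la\rho(D),\mu\ra=-1$ and $\nu=w_D\mu$;
\item[\rm (b)] $\mu$ is negative at some point of $\cC\cap\cV$, and non-negative at some non-zero point of $\cC\cap\cV$.
\end{itemize}
\end{prop}

\begin{proof}
Choose a highest weight vector $\xi\in S(V)\setminus A(V)$ of weight $\nu$. As $S_\Xt$ is locally free, $1\otimes\xi$ fails to be a section of $S_\Xt$ at the generic point of some boundary divisor meeting $\pi^{-1}(X_Y)$. The valuation $v$ of this divisor is non-negative on $R$, so $v\in\cC\cap\cV$, and $\xi$ is not $v$-integral.

Let $\mu$ be given by Lemma \ref{leading}(ii) and put $\delta=\xi_\mu$. This is a non-zero derivation of $\Rb$ and a highest weight vector of weight $\nu$. Since $\la v,\mu\ra<0$, the primitive generator $e\in N$ of some edge of $\cC$ satisfies $\la e,\mu\ra<0$. We call $\la e,\lambda\ra$ the degree of $R_\lambda$. Degrees are non-negative and $\delta$ lowers them, so $\delta$ kills all elements of degree $0$.

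\medskip\noindent\emph{Step 1: the contraction along the edge.}
In this step products are taken in $\Rb$. Choose $\theta\in M$ vanishing on $e$ and positive on the other edges of $\cC$, and a highest weight vector $f\in R_\theta$. Let $\Pi'$ be the set of $\gamma\in\Pi_\cF$ orthogonal to $\theta$. By (C1) we have $\gamma^\vee|_M\in\cC$ for all $\gamma\in\Pi_\cF$, so
$$\Pi'=\{\gamma\in\Pi_\cF\mid\gamma^\vee|_M\in\Qbb_{\geq0}\,e\}.$$
The stabiliser of the line $\Cbb f$ in $L$ is a parabolic subgroup. Let $U'$ be its unipotent radical and $L'$ its standard Levi subgroup, which has simple roots $\Pi'$.

The graded algebra $\bigoplus_{j\geq0}R_{j\theta}$ is the homogeneous coordinate ring of a flag variety of $L$, in which $\{f\neq0\}$ is the open cell, isomorphic to $U'$. This gives a $U'$-equivariant morphism $\Spec\Rb[f^{-1}]\to U'$ defined by functions of degree $0$. Hence
$$\Rb[f^{-1}]=\Cbb[U']\otimes R',\qquad R'=\Rb[f^{-1}]^{U'}.$$
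The derivation $\delta$ kills the first factor and commutes with $U'$. It thus restricts to a non-zero derivation of $R'$.

The $M$-graded domain $R'$ is the sum of simple $L'$-modules $R'_\lambda$ of highest weight $\lambda$, one for each $\lambda\in M$ with $\la e,\lambda\ra\geq0$. Those of degree $0$ are lines spanned by units. Fix $\lambda_1\in M$ with $\la e,\lambda_1\ra=1$ and put $E=R'_{\lambda_1}$. Then $R'$ is generated by $E$ and the elements of degree $0$, so $\delta(E)\neq0$. This forces
$$\la e,\mu\ra=-1.$$
Write $R'_{\lambda_1+\mu}=\Cbb u$ and $\delta|_E=z\otimes u$, with $0\neq z\in E^*$. Since $\delta$ is a highest weight vector, so is $z$. Let $w'$ be the longest element of the Weyl group of $L'$. It fixes the character $\lambda_1+\mu$, and therefore
$$\nu=-w'\lambda_1+(\lambda_1+\mu)=w'\mu.$$

The subalgebra generated by $E$ is $\bigoplus_kR'_{k\lambda_1}=(\Sym E)/J$, where $J$ is the ideal of the cone over the closed $L'$-orbit in $\Pbb(E^*)$. On this subalgebra, $u^{-1}\delta$ is induced by the constant vector field $z$, so $z$ preserves $J$. The constant vector fields preserving $J$ form an $L'$-submodule of $E^*$, hence all of $E^*$. A proper ideal stable under all partial derivatives is zero. Thus $L'$ is transitive on $\Pbb(E^*)$.

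As is well known, either $\dim E=1$, or the derived group of $L'$ acts on $E$ as $\SL(E)$ or $\Sp(E)$. Now for $\gamma\in\Pi'$ we have $\gamma^\vee|_M=\la\gamma^\vee,\lambda_1\ra e$. This is zero only if $\gamma\in\Pi^p$, because $\cC$ is strictly convex and $0\notin\rho(\cF)$. We obtain the following alternative:
\begin{itemize}
\item[$(*)$] either $\Pi'=\Pi^p$, or $\Pi'=\Pi^p\cup\{\gamma\}$, where $\gamma^\vee|_M=e$ and $\gamma$ is the first vertex of a component of $\Pi'$ of type $A_r$ ($r\geq1$) or $C_r$ ($r\geq2$).
\end{itemize}

\noindent\emph{Step 2: the edge is not in $\cV$.}
Suppose that $e\in\cV$. The edge then defines a colored face of dimension one, so the centre $Z$ of the valuation $e$ is an irreducible component of $\partial X$ containing $Y$. A derivation preserving a radical ideal preserves its minimal primes. Hence $\xi$ preserves the ideal of $Z\cap V$, which by \eqref{valuation} is the sum of the $R_\lambda$ of positive degree. But $\delta(E)\neq0$ shows that $\xi$ sends some element of degree $1$ to an element with a non-zero component of degree $0$. This is a contradiction.

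Since $\cC$ is generated by $\rho(\cF)$ and elements of $\cV$, there is $D\in\cF$ such that $\rho(D)$ is a positive integer multiple of $e$. There is also $\sigma\in\Sigma$ with $\la e,\sigma\ra>0$.

\medskip\noindent\emph{Step 3: the color $D$ is mobile.}
Note that $\Pi^p\subset\Pi_D\subset\Pi'$. We show that $\rho(D)=e$, that $\Pi'=\Pi_D$ and that $\sigma$ is multicolored. Together with Step 1, this proves (a).

Suppose that $D$ has type $a$. By (C2), $\sigma$ is a simple root, hence multicolored, and $\la\rho(D),\sigma\ra=1$, so $\rho(D)=e$. The second case of $(*)$ would give $\la\gamma^\vee,\sigma\ra=1$, which is impossible for two simple roots. Thus $\Pi'=\Pi^p=\Pi_D$.

Suppose that $D$ is not of type $a$. A simple root moving $D$ lies in $\Pi_D\setminus\Pi^p$, so it is the root $\gamma$ of $(*)$, and $\Pi'=\Pi_D$. As $\gamma^\vee|_M=e$ is primitive, $\gamma$ has type $b$ and $\rho(D)=e$. Moreover $\la\gamma^\vee,\sigma\ra>0$, so $\gamma$ is in the support of $\sigma$. If $\sigma$ were not multicolored, its support would be contained in $\Pi_D=\Pi^p\cup\{\gamma\}$. Being orthogonal to $\Pi^p$, the root $\sigma$ would be proportional to the first fundamental weight of the component of $\gamma$, that is, to
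$$r\alpha_1+(r-1)\alpha_2+\dots+\alpha_r\ \text{ in type }A_r,\qquad 2\alpha_1+\dots+2\alpha_{r-1}+\alpha_r\ \text{ in type }C_r.$$
In the lists of Subsection \ref{colors} this happens only in type $A_1$. Then $\sigma$ is $\gamma$ or $2\gamma$, which is impossible since $\gamma$ has type $b$.

\medskip\noindent\emph{Step 4: proof of {\rm (b)}.}
We already have $\la v,\mu\ra<0$. Let $I$ be the ideal of $\partial X$ and $X^\sharp\to X$ its normalised blow-up. Since $S(V)\neq A(V)$, the set $X_Y$ meets $\partial X$. So some component of the Cartier divisor defined by $I\cO_{X^\sharp}$ meets the preimage of $X_Y$. It is $G$-stable, and its valuation $v_0$ is a non-zero element of $\cC\cap\cV$.

The field $1\otimes\xi$ preserves all powers of $I$. It therefore lifts to the blow-up of $X_Y$, and then to the normalisation by Seidenberg's theorem \cite{Se66}. The lift preserves $I\cO_{X^\sharp}$. If $t$ is a uniformiser of $v_0$, it thus preserves $(t^k)$ for some $k\geq1$, and hence $(t)$. So $\xi$ is $v_0$-integral, and $\la v_0,\mu\ra\geq0$ by Lemma \ref{leading}(i).
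\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For any complete spherical $X$, the support of $S_X/A_X$ is a union of orbits. By \eqref{product} and Proposition \ref{key}, each of them lies in the closure of a mobile color. Under the hypothesis of the theorem we get $S_X=A_X$, and Proposition \ref{acyclic} applies.
\end{proof}

\begin{lem}\label{examples}
A complete spherical variety $X$ has no mobile color in each of the following cases:
\begin{itemize}
\item[\rm (i)] $\rho(D)\in\cV$ for every color $D$ of $X$; this holds if $X$ is quasi-regular, or horospherical, or of rank at most one;
\item[\rm (ii)] $\Omega$ is a connected reductive group $K$, acted on by $K\times K$;
\item[\rm (iii)] $\Omega=G/H$ is a symmetric space with $G$ and $H$ semisimple.
\end{itemize}
\end{lem}

\begin{proof}
(i) A mobile color satisfies $\rho(D)\notin\cV$. For quasi-regular varieties the condition holds by \cite[Lemma 1.4]{PP10}. For horospherical ones $\cV=N_\Qbb$. Finally, a colored cone of dimension at most one lies in $\cV$, because its relative interior meets $\cV$.

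(ii) All spherical roots have support of type $A_1\times A_1$.

(iii) Each spherical root is proportional to a simple restricted root, and the roots of its support outside $\Pi^p$ all give this same restricted root. When $H$ is semisimple, exactly one color is attached to each simple restricted root (\cite{Vu90}, \cite[Section 26]{Ti11}). So no spherical root is multicolored.
\end{proof}

\section{Varieties with a mobile color}

We now show that an orbit lying in a mobile color can be displaced, on a suitable model, by local vector fields tangent to the boundary. The cohomology of the resulting normal bundle obstructs the vanishing.

\subsection{Blow-ups inside the boundary}

The following is a variant of \cite[Proposition 1.11]{PP10}, in which the centre need not be a component of the boundary.

\begin{lem}\label{blowup}
Let $X$ be a smooth spherical variety and $Z$ a closed $G$-stable subvariety. Assume that near each point of $Z$ there is part of a system of local coordinates $x_1,\dots,x_m$, $t_1,\dots,t_k$, $u_1,\dots,u_l$, with $k\geq1$, such that
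$$\partial X=\{t_1\cdots t_ku_1\cdots u_l=0\},\qquad Z=\{x_1=\dots=x_m=t_1=\dots=t_k=0\}.$$
Let $\cN$ be the normal bundle of $Z$ in the intersection of the boundary components containing it, and let $b:X^+\to X$ be the blow-up of $Z$. Then there is a long exact sequence
$$\cdots\to H^i(X^+,S_{X^+})\to H^i(X,S_X)\to H^i(Z,\cN)\to H^{i+1}(X^+,S_{X^+})\to\cdots$$
\end{lem}

\begin{proof}
Locally $S_X=S'\oplus S''$, where $S'$ has basis the $\partial/\partial x_j$, and $S''$ has basis the $t_j\partial/\partial t_j$, the $u_j\partial/\partial u_j$ and the derivatives in the remaining coordinates. Thus the natural map from $S_X$ to the normal bundle of $Z$ has image $\cN$ and kernel $I_ZS'\oplus S''$.

Let $E$ be the exceptional divisor. We claim that locally
$$S_{X^+}=b^*S'(-E)\oplus b^*S''.$$
Consider the chart where $E$ has equation $s$, with $s$ one of the $x_j$ or $t_j$, and where the others are replaced by $x_j/s$ and $t_j/s$. Apart from the fields in the unchanged directions, a basis of $S_{X^+}$ is given by
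$$s\frac{\partial}{\partial x_j}\quad(x_j\neq s),\qquad t_j\frac{\partial}{\partial t_j}\quad(t_j\neq s),\qquad \sum_jx_j\frac{\partial}{\partial x_j}+\sum_jt_j\frac{\partial}{\partial t_j}.$$
Modulo the first two families, the last field equals $s\,\partial/\partial s$ in the original coordinates. This proves the claim.

Since $Rb_*\cO_{X^+}=\cO_X$ and $Rb_*\cO_{X^+}(-E)=I_Z$, we get $R^ib_*S_{X^+}=0$ for $i>0$ and an exact sequence $0\to b_*S_{X^+}\to S_X\to\cN\to0$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{converse}}

Let $\varrho$ be the half sum of the positive roots. Given a standard parabolic subgroup $P$ with Levi subgroup $L$, let $\cE(\nu)$ be the homogeneous bundle on $G/P^-$ whose fibre is the simple $L$-module of highest weight $\nu$. By Bott's theorem \cite{Bo57}, $\cE(\nu)$ has non-zero cohomology in some positive degree if and only if $\nu$ is not dominant and $\nu+\varrho$ is regular, that is, orthogonal to no root.

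\begin{defi}
Let $X$ be a complete spherical variety of rank $n\geq2$. An \emph{obstruction} of $X$ consists of the colored cone $(\cC,\cF)$ of a closed orbit, a mobile color $D\in\cF$ and a weight $\mu\in M$ such that:
\begin{itemize}
\item[(O1)] $\la\rho(D),\mu\ra=-1$;
\item[(O2)] $\mu$ is negative at some point of $\cC\cap\cV$, and $\cC\cap\cV\cap\mu^\perp$ has dimension $n-1$;
\item[(O3)] $w_D\mu$ is not dominant and $w_D\mu+\varrho$ is regular.
\end{itemize}
\end{defi}

\begin{prop}\label{obstructed}
If $X$ has an obstruction, then it has a smooth model, projective over $X$, whose action sheaf has non-zero cohomology in some positive degree.
\end{prop}

\begin{proof}
By (O2), the lattice $N\cap\mu^\perp$ has a basis $v_1,\dots,v_{n-1}$ contained in $\cC\cap\cV$. By (O1), $(\rho(D),v_1,\dots,v_{n-1})$ is a basis of $N$. Write $(-\mu,\lambda_1,\dots,\lambda_{n-1})$ for the dual basis, and let $\cC'\subset\cC$ be the cone generated by $\rho(D)$ and the $v_j$. If $v\in\cV$ and $\la v,\mu\ra<0$, then for large $k$ the point $v+k\sum v_j$ of $\cV$ is interior to $\cC'$. So $(\cC',\{D\})$ is a colored cone. It defines a simple embedding $X_1$, with a complete orbit $Y\simeq G/P_D^-$ and a morphism $X_1\to X$.

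Apply Theorem \ref{local} to $Y\subset X_1$. The $\lambda_j$ are characters of $L_D$; write $R_{\lambda_j}=\Cbb t_j$. If $\sigma$ is as in Lemma \ref{mobile}, then $-\mu-\sigma$ is also a character of $L_D$. Hence all symmetric powers of $R_{-\mu}$ are simple. Consider the homomorphism
$$\Sym(R_{-\mu})\otimes\Cbb[t_1,\dots,t_{n-1}]\longrightarrow R.$$
Both sides contain exactly one simple module of highest weight $\lambda$ for each $\lambda\in\cC'^\vee\cap M$, and no other. No highest weight vector is sent to zero, because $R$ is a domain. So this map is an isomorphism. Thus $V=R_{-\mu}^*\oplus\Cbb^{n-1}$ and $X_1$ is smooth. The point $Y\cap V$ is fixed by $L_D$, so it is the origin.

Since $\rho(D)\notin\cV$, every non-zero colored face of $(\cC',\{D\})$ contains some $v_j$. So $\partial X_1$ is the union of the divisors corresponding to the $v_j$, whose equations in the chart are $t_j=0$. Therefore $Y$ satisfies the hypothesis of Lemma \ref{blowup}. The fibre of $\cN$ is the simple $L_D$-module $R_{-\mu}^*$, so
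$$\cN=\cE(w_D\mu).$$

Embed $X_1$ equivariantly in a projective space $\Pbb$ \cite{Su74}. Take its closure in $\Pbb\times X$ and resolve the singularities by an equivariant projective morphism that is an isomorphism over the smooth locus. We obtain a smooth model $X'$, projective over $X$ and containing $X_1$. Let $X''$ be the blow-up of $Y$ in $X'$. By (O3) there is $i>0$ with $H^i(Y,\cN)\neq0$. Lemma \ref{blowup} then shows that $H^i(X',S_{X'})\neq0$ or $H^{i+1}(X'',S_{X''})\neq0$.
\end{proof}

\begin{lem}\label{rank3}
If $n\geq3$ and some color of $X$ is mobile, then $X$ has an obstruction.
\end{lem}

\begin{proof}
Let $D$ be such a color. Its closure contains a closed orbit, with colored cone $(\cC,\cF)$. The interior of $\cC$ meets $\cV$, so $\cC\cap\cV$ has an interior point $v$. Since $n\geq3$, there is a non-zero $\tau\in M$ orthogonal to both $v$ and $\rho(D)$. It is fixed by $w_D$ and takes both signs on $\cC\cap\cV$.

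Let $\sigma$ be as in Lemma \ref{mobile} and put $\alpha=w_D\sigma\in\Pi$. Changing the sign of $\tau$ if needed, we may assume that $\la\alpha^\vee,\tau\ra\leq0$. Take $\mu=k\tau-\sigma$, with $k$ a large integer. Then (O1) holds. So does (O2), because $\mu$ takes both signs on the $n$-dimensional cone $\cC\cap\cV$.

The weight $w_D\mu=k\tau-\alpha$ satisfies $\la\alpha^\vee,w_D\mu\ra\leq-2$, so it is not dominant. Finally $w_D\mu+\varrho=k\tau+s_\alpha\varrho$. This weight is regular for $k=0$, hence for all but finitely many $k$.
\end{proof}

\begin{lem}\label{rank2}
If $n=2$ and $X$ has no obstruction, then $H^i(X,S_X)=0$ for all $i>0$.
\end{lem}

\begin{proof}
By Proposition \ref{acyclic} it is enough to treat $S_X/A_X$. The cone of a non-closed orbit has dimension at most one and lies in $\cV$, so it carries no mobile color. By Proposition \ref{key}, $S_X/A_X$ is supported on the closed orbits. It thus has a finite filtration by $G$-linearised subsheaves whose quotients are bundles $\cE(\nu)$ on closed orbits.

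Consider such a quotient, on an orbit $Y$ with colored cone $(\cC,\cF)$. Restriction from $X_Y=P^u\times V$ to $V$ is exact on $P^u$-linearised sheaves. So by \eqref{product}, $\nu$ is a highest weight of $S(V)/A(V)$. Let $D$ and $\mu$ be given by Proposition \ref{key}. Then (O1) holds and $\nu=w_D\mu$. By (b) and the strict convexity of $\cC$, the weight $\mu$ vanishes at a non-zero point of $\cC\cap\cV$. As $n=2$, this gives (O2). Hence (O3) fails, and $\cE(\nu)$ has no higher cohomology.
\end{proof}

\begin{teo}\label{exact}
Let $X$ be a complete spherical variety of rank $n\geq2$. Each of the conditions {\rm (ii)} and {\rm (iii)} of Theorem \ref{converse} holds if and only if $X$ has no obstruction.
\end{teo}

\begin{proof}[Proof of Theorems \ref{converse} and \ref{exact}]
Let $X'$ be a model of $X$. A closed orbit of $X'$ with colored cone $(\cC',\cF')$ maps onto a closed orbit of $X$ whose colored cone $(\cC,\cF)$ satisfies $\cC'\subset\cC$ and $\cF'\subset\cF$. So every color of $X'$ is a color of $X$, and an obstruction of $X'$ yields one of $X$.

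In any rank, (i) implies (ii) by Theorem \ref{main}, and (ii) implies (iii). For $n\leq1$, (i) always holds by Lemma \ref{examples}. For $n\geq2$, (iii) excludes obstructions by Proposition \ref{obstructed}. The absence of obstructions gives (i) if $n\geq3$, by Lemma \ref{rank3}. It gives (ii) if $n=2$, by Lemma \ref{rank2} applied to each model.
\end{proof}

\begin{proof}[Proof of Corollary \ref{homogeneous}]
Without a multicolored root there is no mobile color, and Theorem \ref{main} applies. Conversely, let $\sigma$ be multicolored. Some simple coroot is positive on $\sigma$, so by (C1) there is a mobile color $D$. Choose $v$ in the interior of $\cV$, not proportional to $\rho(D)$. Then $(\Qbb_{\geq0}\rho(D)+\Qbb_{\geq0}v,\{D\})$ is a colored cone. The corresponding simple embedding is open in a projective embedding $X$, and $D$ is a color of $X$. By Theorem \ref{converse}, the vanishing fails on some smooth projective model of $X$.
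\end{proof}

\begin{rem}
Theorem \ref{converse} is false in rank two. Let $\SL_2\times\Cbb^*$ act on $X=\Pbb(\Cbb^2)\times\Pbb(\Cbb^2\oplus\Cbb)$, with coordinates $([u],[w:z])$, where $\Cbb^*$ scales $w$. The simple root $\alpha$ moves the two colors $\{u_2=0\}$ and $D=\{w_2=0\}$. So $D$ is mobile. It is the only color of $X$, and it contains the single orbit $\{w=0\}$.

The functions $w_2/z$ and $\det(u,w)/(u_2z)$ are coordinates on the slice $V$ at this orbit. Their weights $\lambda$ and $\lambda'$ form a basis of $M$, and $\alpha=\lambda-\lambda'$. In the dual basis, $\rho(D)=(1,0)$ and $\cC\cap\cV$ is generated by $(0,1)$ and $(1,1)$. Conditions (O1) and (O2) force $\mu=-\lambda$, and then $\la\alpha^\vee,\mu+\varrho\ra=0$. Since $w_D=1$, there is no obstruction. Thus $X$ satisfies (ii) but not (i).
\end{rem}

\subsection{Explicit examples}

We write $\Pbb(F)$ for the bundle of lines in a vector bundle $F$.

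\begin{proof}[Proof of Theorem \ref{counter}]
Let $(G_0,Y,F)$ be one of the two triples
$$(\SL_2,\ \Pbb^1,\ \cO(-1)\otimes\Cbb^2),\qquad(\Sp_4,\ \Pbb^3,\ T_{\Pbb^3}(-2)).$$
The invariant symplectic form gives an equivariant exact sequence $0\to F_0\to F\to\cO_Y\to0$. All cohomology groups of $F$ vanish (use the Euler sequence in the second case). So $H^1(Y,F_0)=\Cbb$, and $F_0$ has no other cohomology.

In the first case $\Pbb(F)=\Pbb^1\times\Pbb^1$ and $\Pbb(F_0)$ is the diagonal. In the second, $\Pbb(F)$ is the variety of pointed lines in $\Pbb^3$ and $\Pbb(F_0)$ is the locus where the line is isotropic. In both cases $\Pbb(F)$ has two $G_0$-orbits, the closed one being the divisor $\Pbb(F_0)$. It is a regular variety of rank one \cite{Ak83}.

Let $W$ be projective and regular under a group $G_1$. After passing to a finite cover of $G_1$, we may assume that $\cM$ is linearised. Put
$$X=\Pbb(F\oplus\cM^{-1})\longrightarrow Y\times W,\qquad Z=\Pbb(\cM^{-1})\simeq Y\times W.$$
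The group $G_0\times G_1\times\Cbb^*$ acts on $X$, with $\Cbb^*$ scaling $\cM^{-1}$. The blow-up $X^+$ of $Z$ is a $\Pbb^1$-bundle over $\Pbb(F)\times W$, on whose fibres $\Cbb^*$ acts non-trivially, fixing two sections. So $X^+$ is spherical. Its colors are pulled back from the base and contain no orbit, hence $X^+$ is regular.

It follows that $X$ is spherical, and that $\partial X$ is the union of $\Pbb(F)$, of $\Pbb(F_0\oplus\cM^{-1})$ and of the preimage of $\partial W$. This is a simple normal crossing divisor. The only component containing $Z$ is $\Pbb(F_0\oplus\cM^{-1})$, and Lemma \ref{blowup} applies with $\cN=F_0\boxtimes\cM$. By Theorem \ref{known} for $X^+$ and the K\"unneth formula, we get for all $i>0$
$$H^i(X,S_X)\simeq H^i(Y\times W,F_0\boxtimes\cM)\simeq H^{i-1}(W,\cM).$$

The first triple gives (i). For (ii), take the second triple and let $W$ be a point. The bundle $F^*\oplus\cO=\Omega^1_{\Pbb^3}(2)\oplus\cO$ is generated by its seven-dimensional space of sections, so $X$ embeds in $\Pbb^3\times\Pbb^6$. Since $F\oplus\cO$ has rank $4$ and determinant $\cO(-2)$, the anticanonical bundle of $X$ is the restriction of $\cO(2,4)$. It is ample, so $X$ is Fano.
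\end{proof}

\begin{rem}
In these examples every boundary component is smooth of rank $n-1$. So the condition on orbit closures in the definition of quasi-regularity cannot simply be deleted from Theorem \ref{known}.
\end{rem}

\end{document}
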